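\documentclass[11pt,a4paper]{article}

\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\setlist{nosep}
\allowdisplaybreaks

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\VRep}{VRep}
\DeclareMathOperator{\ch}{ch}
\newcommand{\chB}{\operatorname{ch}_B}
\newcommand{\Sn}{\mathfrak{S}_n}
\newcommand{\Sg}[1]{\mathfrak{S}_{#1}}
\newcommand{\Bn}{\mathcal{B}_n}
\newcommand{\Bg}[1]{\mathcal{B}_{#1}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sQ}{\mathsf{Q}}

\begin{document}

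\begin{center}
{\large\bf A direct computation of the hyperoctahedral Kazhdan--Lusztig\\
polynomials of thagomizer matroids}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent\textbf{Abstract.}
We give a short proof of the formula of Xie, Zhang, and Zhong for the
Kazhdan--Lusztig polynomial of the thagomizer matroid $T_n$, equivariant with
respect to the hyperoctahedral group $\Bn$. After one division of generating
functions, the equation expressing palindromicity of the $Z$-polynomial can be
solved by comparing coefficients, and the solution consists of $2\times2$
Jacobi--Trudi determinants. One application of Pieri's rule finishes the proof.
Neither a conjectured answer nor the formula for matroids of cycle graphs is
needed. The same determinants give the inverse Kazhdan--Lusztig polynomial. We
also shorten the proof that both polynomials are strongly induced log-concave.

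\section{Introduction}

The Kazhdan--Lusztig polynomial of a matroid is due to Elias, Proudfoot, and
Wakefield~\cite{EPW}. Summing these polynomials over all contractions by flats,
with suitable shifts in degree, produces the $Z$-polynomial of Proudfoot, Xu,
and Young~\cite{PXY}. This sum is palindromic, and by Braden and
Vysogorets~\cite{BV} its symmetry, together with a degree bound, determines the
Kazhdan--Lusztig polynomial. When a finite group $W$ acts on the matroid $M$,
the coefficients can be lifted to representations of $W$. The resulting
polynomial $P_M^W(t)$ was constructed by Gedeon, Proudfoot, and
Young~\cite{GPY}, and its inverse counterpart $Q_M^W(t)$ by
Proudfoot~\cite{Proudfoot}.

Let $K_{1,1,n}$ be the graph on the vertices $A,B,1,\dots,n$ whose edges are the
\emph{spine} $e_*=AB$ and, for each $i$, the two edges $a_i=Ai$ and $b_i=Bi$ of
the $i$th \emph{spike}. Its graphic matroid $T_n$, of rank $n+1$, is called the
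thagomizer matroid. Gedeon~\cite{Gedeon} found its ordinary Kazhdan--Lusztig
polynomial. For the action of $\Sn$ on the spikes, $P_{T_n}^{\Sn}(t)$ was
determined by Xie and Zhang~\cite{XZ}, and $Q_{T_n}^{\Sn}(t)$ by Gao, Li, and
Xie~\cite{GLX}. Each transposition $(a_i\,b_i)$ is also an automorphism of
$T_n$, so the action extends to $\Bn=C_2\wr\Sn$.

Our main purpose is to give a simpler proof of the following theorem of Xie,
Zhang, and Zhong. Here $V_{\lambda,\mu}$ is the irreducible representation of
$\Bn$ in which the partition $\lambda$ is attached to the trivial character of
$C_2$ and $\mu$ to the other character, and $(0)=\varnothing$.

\begin{thm}[{\cite[Theorem~1.1]{XZZ}}]\label{thm:main}
If $n\ge0$, then
\[
P_{T_n}^{\Bn}(t)=V_{(n),\varnothing}
+\sum_{k=1}^{\lfloor n/2\rfloor}t^k\sum_{i=2k}^{n}V_{(n-i),(i-2k+2,2^{k-1})}.
\]
\end{thm}

The proof in~\cite{XZZ} verifies a formula first suggested by computer
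calculations. It uses the theorem of Proudfoot, Wakefield, and Young~\cite{PWY}
to write that formula in terms of the equivariant Kazhdan--Lusztig polynomials of
cycle graphs, computes the generating function of their $Z$-polynomials,
transfers palindromicity from the cycles to the candidate, and concludes by
induction.

We start from the same sum over flats, but solve the resulting equation. Divide
the generating function of the $P_{T_n}^{\Bn}(t)$ by the series which enumerates
the flats avoiding the spine, and call the quotient $G$. Palindromicity becomes
\[
G(t,u)-t\,G(t^{-1},tu)=(1-t)\sum_{c,k\ge0}e_c\,e_k\,t^k(-u)^{c+k},
\]
where $e_k$ is an elementary symmetric function. By the degree bound, the two
terms on the left have no monomial in common. Hence the coefficients of $G$ can
be read off, and each is a single Schur function up to sign. Multiplying back by
Pieri's rule gives Theorem~\ref{thm:main}. Cycle graphs do not enter the
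argument.

Separating an equation into its low and high degree parts is the usual
uniqueness argument of Kazhdan--Lusztig theory. The closest precedent for our
use of it is the work of Gao, Xie, and Yang~\cite{GXY} on uniform matroids. They
obtain the inverse polynomial in this way from equivariant characteristic
polynomials, and then recover the Kazhdan--Lusztig polynomial from alternating
Pieri sums. What we add is the division that brings the thagomizer equation into
the form above.

The series $G$ also occurs in the identity relating $P$ and $Q$. The next
formula therefore requires no further calculation with Schur functions.

\begin{thm}[{\cite[Theorem~1.2]{XZZ}}]\label{thm:inverse}
If $n\ge0$, then
\[
Q_{T_n}^{\Bn}(t)=\sum_{k=0}^{\lfloor n/2\rfloor}t^k
\sum_{i=2k}^{n}V_{(1^{n-i}),(2^k,1^{i-2k})}.
\]
\end{thm}

The remaining main result of~\cite{XZZ} concerns induced log-concavity, a notion
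due to Gao, Li, Xie, Yang, and Zhang~\cite{GLXYZ}.

\begin{thm}[{\cite[Theorem~1.3]{XZZ}}]\label{thm:ilc}
Let $n\ge0$, and let $\sum_{k\ge0}V_kt^k$ be either $P_{T_n}^{\Bn}(t)$ or
$Q_{T_n}^{\Bn}(t)$. Whenever $1\le i\le j$, the virtual representation
\[
\Ind_{\Bn\times\Bn}^{\Bg{2n}}
\bigl(V_i\boxtimes V_j-V_{i-1}\boxtimes V_{j+1}\bigr)
\]
is honest.
\end{thm}

For this theorem we keep the strategy of~\cite[\S7]{XZZ} and shorten both of its
halves. For $P$, the inequality of Lam, Postnikov, and Pylyavskyy~\cite{LPP}
takes the place of Speyer's recent theorem~\cite{Speyer}, and an
antisymmetrization takes the place of an injection. For $Q$, we observe that the
relevant Littlewood--Richardson tableaux are the lattice points of a rectangle.

Section~\ref{sec:prelim} collects the definitions and standard facts that we
use, and Section~\ref{sec:flats} lists the orbits of flats of $T_n$.
Theorem~\ref{thm:main} is proved in Section~\ref{sec:main}, independently of
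everything after it. Sections~\ref{sec:inverse} and~\ref{sec:ilc} contain the
proofs of Theorems~\ref{thm:inverse} and~\ref{thm:ilc}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Symmetric functions and the Frobenius characteristic}

The facts in this subsection are standard; see~\cite[Chapter~I and its
Appendix~B]{Macdonald}. Let $\Lambda[X,Y]$ be the ring of functions symmetric in
each of two alphabets $X$ and $Y$, and let $X+Y$ be the union of these alphabets.
We put $h_n=e_n=0$ for $n<0$. The series $H_X(u)=\sum_nh_n[X]u^n$ satisfies
\[
H_X(u)^{-1}=\sum_{n\ge0}e_n[X](-u)^n,\qquad H_{X+Y}(u)=H_X(u)H_Y(u).
\]
Write $\lambda'$ for the conjugate of $\lambda$. Pieri's rule says that
$h_rs_\mu$ is the sum of the $s_\lambda$ with $|\lambda|=|\mu|+r$ and
$\lambda'_j-\mu'_j\in\{0,1\}$ for all $j$. For the two-column shape
$(c,k)'=(2^k,1^{c-k})$, the Jacobi--Trudi identity reads
\begin{equation}\label{eq:JT}
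s_{(c,k)'}=e_ce_k-e_{c+1}e_{k-1}\qquad(c\ge k\ge0).
\end{equation}

Let $\VRep(W)$ be the ring of virtual complex representations of $W$, and let
$\ch$ be the Frobenius characteristic of the symmetric groups. Its analogue for
$\Bn$ is the injective additive map $\chB\colon\VRep(\Bn)\to\Lambda[X,Y]$ sending
$V_{\lambda,\mu}$ to $s_\lambda[X]s_\mu[Y]$. It sends the trivial representation
$\one$ to $h_n[X]$, and
\begin{equation}\label{eq:ind}
\begin{aligned}
\chB\Ind_{\Bg{k}\times\Bg{n-k}}^{\Bn}(U\boxtimes V)&=\chB(U)\,\chB(V),\\
\chB\Ind_{\Sg{k}\times\Bg{n-k}}^{\Bn}(U\boxtimes V)&=\ch(U)[X+Y]\,\chB(V).
\end{aligned}
\end{equation}
The second line follows from the first by inducing in stages, since
$\chB\Ind_{\Sg{k}}^{\Bg{k}}U=\ch(U)[X+Y]$.

\subsection{Equivariant Kazhdan--Lusztig and \texorpdfstring{$Z$}{Z}-polynomials}

Let a finite group $W$ act on a loopless matroid $M$ of rank $r$. Denote the
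lattice of flats by $\cL(M)$ and the stabilizer of a flat $F$ by $W_F$. As
in~\cite{XZZ}, we take the following characterization as the definition;
see~\cite[Corollary~A.5]{BHMPW} and~\cite[Theorem-Definition~2.1]{FMV}.

\begin{defn}\label{def:KL}
The polynomials $P_M^W(t)\in\VRep(W)[t]$ are the unique ones such that
\begin{enumerate}[label=(\roman*)]
\item $P_M^W(t)=\one$ if $r=0$, and $\deg P_M^W(t)<r/2$ if $r>0$;
\item the polynomial
\[
Z_M^W(t)=\sum_{[F]\in\cL(M)/W}t^{\rk F}\Ind_{W_F}^WP_{M/F}^{W_F}(t)
\]
satisfies $Z_M^W(t)=t^rZ_M^W(t^{-1})$.
\end{enumerate}
\end{defn}

The inverse polynomial $Q_M^W(t)$ equals $\one$ for $r=0$, and for $r>0$ it is
determined by the identity~\cite[Proposition~4.6]{Proudfoot}
\begin{equation}\label{eq:inversion}
\sum_{[F]\in\cL(M)/W}(-1)^{\rk F}
\Ind_{W_F}^W\bigl(Q_{M|_F}^{W_F}(t)\otimes P_{M/F}^{W_F}(t)\bigr)=0.
\end{equation}
Both recursions involve only $\cL(M)$ with its group action, and both are
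preserved by inflation from a quotient group. Thus we may ignore parallel
elements, and a factor of $W$ that acts trivially on $\cL(M)$ acts trivially on
the coefficients of both polynomials.

The following fact is well known.

\begin{lem}\label{lem:boolean}
If $\cL(M)$ is a Boolean lattice, then $P_M^W(t)=\one$.
\end{lem}

\begin{proof}
Let $r>0$. By induction on the rank,
$Z_M^W(t)=P_M^W(t)-\one+\sum_{k=0}^rU_kt^k$, where $U_k$ is the permutation
representation on the flats of rank $k$. Taking complements gives
$U_k\cong U_{r-k}$. So $f=P_M^W-\one$ satisfies $f(t)=t^rf(t^{-1})$ and has no
term of degree at least $r/2$, whence $f=0$.
\end{proof}

\section{The flats of \texorpdfstring{$T_n$}{Tn} under the action of
\texorpdfstring{$\Bn$}{Bn}}\label{sec:flats}

The flats below were listed in~\cite[\S3]{Gedeon}, and their orbits
in~\cite[\S3]{XZZ}.

\begin{lem}\label{lem:flats}
The following flats, for $0\le k\le n$, form a set of representatives of
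$\cL(T_n)/\Bn$.
\[
\begin{array}{c|c|c|c|c}
F&\rk F&\text{stabilizer}&T_n|_F&\cL(T_n/F)\\ \hline
\{a_1,\dots,a_k\}&k&\Sg{k}\times\Bg{n-k}&\text{Boolean}&\cL(T_{n-k})\\
\{e_*,a_1,b_1,\dots,a_k,b_k\}&k+1&\Bg{k}\times\Bg{n-k}&T_k&\text{Boolean}
\end{array}
\]
In each row, the stabilizer acts on $T_n|_F$ through the natural action of its
first factor, and on $\cL(T_n/F)$ through that of its second factor.
\end{lem}

\begin{proof}
Flats correspond to partitions of the vertex set into connected blocks, and a
connected block containing neither $A$ nor $B$ is a single vertex. The partitions
separating $A$ from $B$ give the edge sets that omit the spine and contain at
most one edge of each spike. The others give the unions of the spine with whole
spikes. In either case the orbit is determined by the number $k$ of spikes that
the flat meets. An element of $\Bn$ fixes the listed representative exactly when
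it preserves the set of the first $k$ spikes and, in the first row, makes no swap
within them. The restrictions are evident. Contracting the first flat makes
$b_1,\dots,b_k$ parallel to the spine and leaves the other spikes intact.
Contracting the second leaves a direct sum of $n-k$ parallel pairs.
\end{proof}

\section{Proof of Theorem~\ref{thm:main} by solving the palindromicity
equation}\label{sec:main}

We work in $\Lambda[X,Y][t^{\pm1}][[u]]$. This ring has the involutive
automorphism $\overline f(t,u)=f(t^{-1},tu)$, which exchanges $u$ and $tu$. Put
\[
\sP_n=\chB P_{T_n}^{\Bn}(t),\qquad
\Phi=\sum_{n\ge0}\sP_nu^n,\qquad
G=\frac{\Phi}{H_{X+Y}(u)}.
\]

\begin{prop}\label{prop:G}
The series $G$ is given by
\[
G=\sum_{c\ge k\ge0}s_{(c,k)'}[Y]\,t^k(-u)^{c+k}.
\]
\end{prop}

\begin{proof}
Lemmas~\ref{lem:boolean} and~\ref{lem:flats} and the rules~\eqref{eq:ind} give
\[
\chB Z_{T_n}^{\Bn}(t)=\sum_{k=0}^nt^kh_k[X+Y]\,\sP_{n-k}
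+\sum_{k=0}^nt^{k+1}h_k[X]\,h_{n-k}[X].
\]
Hence, as in~\cite[\S5]{XZZ}, the series
$\mathcal Z=\sum_n\chB Z_{T_n}^{\Bn}(t)\,u^n$ equals
\[
\mathcal Z=H_{X+Y}(tu)\,\Phi+t\,H_X(tu)H_X(u).
\]
Since $T_n$ has rank $n+1$, palindromicity says that
$\mathcal Z=t\overline{\mathcal Z}$. This property survives division by
$H_{X+Y}(u)H_{X+Y}(tu)$, which is fixed by the involution. The quotient is
$G+tK$, where
\[
K=\overline K=\frac1{H_Y(u)H_Y(tu)}=\sum_{c,k\ge0}e_c[Y]e_k[Y]\,t^k(-u)^{c+k}.
\]
Thus $G+tK=t\overline G+K$, that is,
\begin{equation}\label{eq:key}
G-t\overline G=(1-t)K.
\end{equation}

By the degree bound, $\Phi$ involves only monomials $t^ku^n$ with
$0\le k\le n/2$. The same holds for $G$, because $H_{X+Y}(u)$ is free of $t$. The
corresponding monomials $t^{n+1-k}u^n$ of $t\overline G$ have $n+1-k>n/2$.
Therefore $G$ consists of those terms $t^ku^{c+k}$ of $(1-t)K$ for which
$c\ge k$. The coefficient of $t^k(-u)^{c+k}$ in $(1-t)K$ is
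$(e_ce_k-e_{c+1}e_{k-1})[Y]$, and~\eqref{eq:JT} completes the proof.
\end{proof}

It remains to multiply $G$ by $H_Y(u)$ and $H_X(u)$. The cancellation that occurs
in the first product is known; see~\cite[\S2.3]{GXY} and, for an equivalent
identity, \cite[Lemma~2.2]{GLX}. We give the full argument.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Consider the coefficient of $s_\lambda[Y]\,t^ku^{|\lambda|}$ in $H_Y(u)G$. By
Proposition~\ref{prop:G} and Pieri's rule, it vanishes unless
$\lambda'_2\in\{k,k+1\}$ and $\lambda'_3\le1$. In that case it is the sum of
$(-1)^{c+k}$ over those $c\in\{\lambda'_1-1,\lambda'_1\}$ with $c\ge k$. If
$\lambda'_1>k$, there are two terms, and they cancel. Otherwise
$\lambda'_1=\lambda'_2=k$, and the only term is $1$. The surviving shapes are
thus $\varnothing$ for $k=0$, and $(a,2^{k-1})$ with $a\ge2$ for $k\ge1$.
Consequently
\[
\Phi=H_X(u)H_Y(u)\,G
=H_X(u)\Bigl(1+\sum_{k\ge1}t^k\sum_{i\ge2k}s_{(i-2k+2,2^{k-1})}[Y]\,u^i\Bigr).
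\]
The coefficient of $u^n$ on the right is the image under $\chB$ of the asserted
formula.
\end{proof}

\section{Equivariant inverse Kazhdan--Lusztig polynomials}\label{sec:inverse}

Put $\sQ_n=\chB Q_{T_n}^{\Bn}(t)$. Following~\cite{GLX,XZZ}, we
evaluate~\eqref{eq:inversion} on the two families of flats.

\begin{proof}[Proof of Theorem~\ref{thm:inverse}]
Let $q_k$ be the Frobenius characteristic of the inverse polynomial of the
Boolean matroid of rank $k$ under $\Sg{k}$. Then $q_0=1$,
and~\eqref{eq:inversion} gives $\sum_{i=0}^k(-1)^iq_ih_{k-i}=0$ for $k>0$. Hence
$q_k=e_k$, as found in~\cite{GXY}. By Lemmas~\ref{lem:boolean}
and~\ref{lem:flats}, the identity~\eqref{eq:inversion} for $T_n$ now becomes
\[
\sum_{k=0}^n(-1)^ke_k[X+Y]\,\sP_{n-k}=\sum_{k=0}^n(-1)^k\sQ_k\,h_{n-k}[X].
\]
The left side is the coefficient of $u^n$ in $G$, so
$G=H_X(u)\sum_n\sQ_n(-u)^n$. Replace $u$ by $-u$ and use
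Proposition~\ref{prop:G} to get
\[
\sum_{n\ge0}\sQ_nu^n=\Bigl(\sum_{m\ge0}e_m[X]u^m\Bigr)
\sum_{k\ge0}t^k\sum_{i\ge2k}s_{(2^k,1^{i-2k})}[Y]\,u^i.
\]
Taking the coefficient of $u^n$ gives the theorem.
\end{proof}

\section{Strong induced log-concavity}\label{sec:ilc}

Fix $n$. We write $f\succeq g$ when $f-g$ has nonnegative coefficients in the
basis $s_\rho[X]s_\nu[Y]$. By~\eqref{eq:ind}, Theorem~\ref{thm:ilc} asserts that
$f_if_j\succeq f_{i-1}f_{j+1}$ for $1\le i\le j$, where $f_k$ is either
$\sP_{n,k}=[t^k]\sP_n$ or $\sQ_{n,k}=[t^k]\sQ_n$.

In this section $h_a$ stands for $h_a[X]$. For integers $a,b$ with $a+b=|\rho|$,
Pieri's rule gives
\begin{equation}\label{eq:hh}
[s_\rho]\,h_ah_b=
\begin{cases}
1&\text{if $\rho_3=0$ and $\min\{a,b\}\ge\rho_2$,}\\
0&\text{otherwise.}
\end{cases}
\end{equation}
In particular, for fixed $a+b$, the product $h_ah_b$ weakly increases with
$\min\{a,b\}$.

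\subsection{The coefficients of \texorpdfstring{$P$}{P}}

Let $\vee$ and $\wedge$ denote the componentwise maximum and minimum of
partitions.

\begin{thm}[{\cite[Theorem~5]{LPP}}]\label{thm:LPP}
Any two skew shapes $\lambda/\kappa$ and $\mu/\eta$ satisfy
\[
s_{(\lambda\wedge\mu)/(\kappa\wedge\eta)}\,s_{(\lambda\vee\mu)/(\kappa\vee\eta)}
\succeq s_{\lambda/\kappa}\,s_{\mu/\eta}.
\]
\end{thm}

Given partitions $\lambda,\mu$ with at most $N$ parts and an integer $c\ge0$,
apply this to $\lambda/\varnothing$ and to the translate $(\mu+(c^N))/(c^N)$ of
$\mu$. The result is
\begin{equation}\label{eq:shift}
s_\alpha s_\beta\succeq s_\lambda s_\mu,\qquad\text{where}\quad
\alpha_r=\min\{\lambda_r,\mu_r+c\},\quad\beta_r=\max\{\lambda_r-c,\mu_r\}.
\end{equation}
Such translations are already used in~\cite{LPP}.

\begin{prop}\label{prop:P}
If $1\le i\le j$, then $\sP_{n,i}\sP_{n,j}\succeq\sP_{n,i-1}\sP_{n,j+1}$.
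\end{prop}

\begin{proof}
For $k\ge1$, let $\sigma_{r,k}=s_{(r,2^{k-1})}[Y]$ if $r\ge2$ and
$\sigma_{r,k}=0$ if $r<2$. Theorem~\ref{thm:main} says that $\sP_{n,0}=h_n$ and
$\sP_{n,k}=\sum_rh_{n-2k+2-r}\,\sigma_{r,k}$. Pieri's rule gives
$\sigma_{2,1}\sigma_{r,j}\succeq\sigma_{r,j+1}$. With~\eqref{eq:hh}, this settles
the case $i=1$:
\[
\sP_{n,1}\sP_{n,j}\succeq\sum_{r\ge2}h_{n-2}h_{n-2j+2-r}\,\sigma_{2,1}\sigma_{r,j}
\succeq\sum_{r\ge2}h_nh_{n-2j-r}\,\sigma_{r,j+1}=\sP_{n,0}\sP_{n,j+1}.
\]

Suppose that $i\ge2$. We claim that
\begin{align}
\sigma_{p,i}\,\sigma_{q,j}&\succeq\sigma_{p,i-1}\,\sigma_{q,j+1}
&&\text{for all }p,q,\label{eq:columns}\\
\sigma_{p,i}\,\sigma_{q-c,j}&\succeq\sigma_{q,i}\,\sigma_{p-c,j}
&&\text{for }p<q\text{ and }c\ge0.\label{eq:rows}
\end{align}
In each case we may assume that the right side is nonzero.
For~\eqref{eq:columns}, use~\eqref{eq:shift} with $\lambda=(j+1,j+1,1^{q-2})$,
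$\mu=(i-1,i-1,1^{p-2})$, and $c=j-i+1$. This gives $\alpha=(j,j,1^{q-2})$ and
$\beta=(i,i,1^{p-2})$, and we apply the ring involution
$\omega\colon s_\lambda\mapsto s_{\lambda'}$. For~\eqref{eq:rows},
use~\eqref{eq:shift} with $\lambda=(q,2^{i-1})$ and $\mu=(p-c,2^{j-1})$, so that
$\alpha=(p,2^{i-1})$ and $\beta=(q-c,2^{j-1})$.

Now set $R=n-2i+2$ and $c=2(j-i+1)$. Using~\eqref{eq:columns} in the second line,
we have
\begin{align*}
\sP_{n,i}\sP_{n,j}&=\sum_{p,q}h_{R-p}h_{R+2-q}\,\sigma_{p,i}\sigma_{q-c,j},\\
\sP_{n,i-1}\sP_{n,j+1}&\preceq\sum_{p,q}h_{R+2-p}h_{R-q}\,\sigma_{p,i}\sigma_{q-c,j}.
\end{align*}
Pairing $(p,q)$ with $(q,p)$, we write the difference of the two sums as
\[
\sum_{p<q}\bigl(h_{R-p}h_{R+2-q}-h_{R+2-p}h_{R-q}\bigr)
\bigl(\sigma_{p,i}\sigma_{q-c,j}-\sigma_{q,i}\sigma_{p-c,j}\bigr).
\]
The first factor is Schur-positive by~\eqref{eq:hh}, since $R-q$ is the smallest
of the four indices. The second is Schur-positive by~\eqref{eq:rows}.
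\end{proof}

\subsection{The coefficients of \texorpdfstring{$Q$}{Q}}

Fix a partition $\nu=(\nu_1,\nu_2,\nu_3,\nu_4)$ of $m$, with zero parts allowed,
and an integer $\ell\ge0$. Put
\[
\varepsilon=\max\{0,\nu_2+\nu_4-\ell\},\qquad\psi(k)=k+\max\{k,\nu_3\}.
\]
For $i,j\ge0$ with $i+j=\ell$, let $\cR_{i,j}$ be the possibly empty rectangle of
points $(z,d)\in\mathbb Z^2$ with
\[
\varepsilon+\psi(i)\le z\le\ell+\nu_2+\nu_3-\psi(j),\qquad
0\le d\le\nu_1+\nu_4-\ell-\varepsilon.
\]

\begin{lem}\label{lem:rectangle}
Let $a,b$ be integers with $a+b+\ell=m$. The number of points of $\cR_{i,j}$ on
the line $z+d=a+i$ is $[s_\nu]\,s_{(a,i)}s_{(b,j)}$ if $a\ge i$ and $b\ge j$, and
is zero otherwise.
\end{lem}

\begin{proof}
By the Littlewood--Richardson rule~\cite[\S I.9]{Macdonald}, the coefficient
counts semistandard fillings of $\nu/(a,i)$ with $b$ ones and $j$ twos in which,
for each $r$, the twos in the first $r$ rows are no more numerous than the ones
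in the first $r-1$ rows. The first row contains only ones and the fourth only
twos. Hence $(a,i)$ and the ones together form a shape $(\nu_1,x,y)$ with
$x+y=\nu_2+\nu_3+\nu_4-j$. Semistandardness means that
\[
y\le i\le x\le a\le\nu_1,\qquad\nu_4\le y\le\nu_3\le x\le\nu_2,
\]
and the conditions for $r=2,3,4$ are
\[
\nu_2-x\le\nu_1-a,\qquad j-\nu_4\le\nu_1-a+x-i,\qquad j\le b.
\]
This system has no solution unless $a\ge i$ and $b\ge j$. The inequality
$a\le\nu_1$ follows from the condition for $r=2$ and $x\le\nu_2$. Since
$b=\nu_1-a+x-i+y$, the inequality $j\le b$ follows from the condition for $r=3$
and $y\ge\nu_4$. Dropping these two and eliminating $y$ leaves
\[
\varepsilon+\max\{i,\nu_3\}\le x\le\nu_2+\nu_3-\max\{j,\nu_3\},\qquad
0\le a-x\le\min\{\nu_1-\nu_2,\ \nu_1+\nu_4-\ell\}.
\]
These inequalities say that $(z,d)=(x+i,a-x)$ lies in $\cR_{i,j}$.
\end{proof}

\begin{prop}\label{prop:Q}
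If $1\le i\le j$, then $\sQ_{n,i}\sQ_{n,j}\succeq\sQ_{n,i-1}\sQ_{n,j+1}$.
\end{prop}

\begin{proof}
By Theorem~\ref{thm:inverse}, applying $\omega$ in both alphabets turns
$\sQ_{n,k}$ into $g_k=\sum_{a\ge k}h_{n-a-k}\,s_{(a,k)}[Y]$. We compare the
coefficients of $s_\rho[X]s_\nu[Y]$ in $g_ig_j$ and $g_{i-1}g_{j+1}$. We may
assume that $\nu$ has at most four parts and that $|\rho|=2n-m$, where $m=|\nu|$.
By~\eqref{eq:hh}, the function $w(p)=[s_\rho]\,h_{n-p}h_{n-m+p}$ is the indicator
of a finite, possibly empty, interval of integers centered at $m/2$. Take
$\ell=i+j$. By Lemma~\ref{lem:rectangle}, the two coefficients are the sums of
$w(z+d)$ over $\cR_{i,j}$ and over $\cR_{i-1,j+1}$, respectively. We may assume
that the latter sum is nonzero.

We slide the second rectangle into the first. For $\tau\in\mathbb Z$, let
\[
\phi(\tau)=\sum_{(z,d)\in\cR_{i-1,j+1}}w(z+d+\tau).
\]
This is a convolution of three indicators of intervals. A convolution of finite
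nonnegative symmetric unimodal sequences is symmetric and
unimodal~\cite[Proposition~1]{Stanley}. The center of $\cR_{i-1,j+1}$ has
coordinate sum $\frac12\bigl(m+\psi(i-1)-\psi(j+1)\bigr)$, so $\phi$ is
nondecreasing up to its center $\tau_0=\frac12\bigl(\psi(j+1)-\psi(i-1)\bigr)$.

Put $\delta=\psi(i)-\psi(i-1)$. As $\psi$ is increasing and convex,
$0<\delta\le\psi(j+1)-\psi(j)$. It follows that $\delta\le\tau_0$ and that
$\cR_{i-1,j+1}+(\delta,0)\subseteq\cR_{i,j}$. Therefore
\[
\phi(0)\le\phi(\delta)\le\sum_{(z,d)\in\cR_{i,j}}w(z+d),
\]
which is the desired inequality between the two coefficients.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ilc}]
Combine Propositions~\ref{prop:P} and~\ref{prop:Q} with~\eqref{eq:ind}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BHMPW}
T.~Braden, J.~Huh, J.~P. Matherne, N.~Proudfoot, and B.~Wang, Singular Hodge
theory for combinatorial geometries, \emph{J. Amer. Math. Soc.}, to appear.

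\bibitem{BV}
T.~Braden and A.~Vysogorets, Kazhdan--Lusztig polynomials of matroids under
deletion, \emph{Electron. J. Combin.}, \textbf{27} (2020), \#P1.17.

\bibitem{EPW}
B.~Elias, N.~Proudfoot, and M.~Wakefield, The Kazhdan--Lusztig polynomial of a
matroid, \emph{Adv. Math.}, \textbf{299} (2016), 36--70.

\bibitem{FMV}
L.~Ferroni, J.~P. Matherne, and L.~Vecchi, Deletion formulas for equivariant
Kazhdan--Lusztig polynomials of matroids, \emph{SIAM J. Discrete Math.},
\textbf{39} (2025), 848--862.

\bibitem{GLXYZ}
A.~L.~L. Gao, E.~Y.~H. Li, M.~H.~Y. Xie, A.~L.~B. Yang, and Z.-X. Zhang, Induced
log-concavity of equivariant matroid invariants, \emph{J. Comb. Algebra} (2026),
published online.

\bibitem{GLX}
A.~L.~L. Gao, Y.~Li, and M.~H.~Y. Xie, Equivariant inverse Kazhdan--Lusztig
polynomials of thagomizer matroids, \emph{Discrete Appl. Math.}, \textbf{395}
(2026), 525--542; arXiv:2510.11322.

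\bibitem{GXY}
A.~L.~L. Gao, M.~H.~Y. Xie, and A.~L.~B. Yang, The equivariant inverse
Kazhdan--Lusztig polynomials of uniform matroids, \emph{SIAM J. Discrete Math.},
\textbf{36} (2022), 2553--2569; arXiv:2105.08546.

\bibitem{Gedeon}
K.~R. Gedeon, Kazhdan--Lusztig polynomials of thagomizer matroids,
\emph{Electron. J. Combin.}, \textbf{24} (2017), \#P3.12.

\bibitem{GPY}
K.~Gedeon, N.~Proudfoot, and B.~Young, The equivariant Kazhdan--Lusztig
polynomial of a matroid, \emph{J. Combin. Theory Ser. A}, \textbf{150} (2017),
267--294.

\bibitem{LPP}
T.~Lam, A.~Postnikov, and P.~Pylyavskyy, Schur positivity and Schur
log-concavity, \emph{Amer. J. Math.}, \textbf{129} (2007), 1611--1622;
arXiv:math/0502446.

\bibitem{Macdonald}
I.~G. Macdonald, \emph{Symmetric functions and Hall polynomials}, 2nd ed., Oxford
University Press, New York, 1995.

\bibitem{Proudfoot}
N.~Proudfoot, Equivariant incidence algebras and equivariant
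Kazhdan--Lusztig--Stanley theory, \emph{Algebr. Comb.}, \textbf{4} (2021),
675--681.

\bibitem{PWY}
N.~Proudfoot, M.~Wakefield, and B.~Young, Intersection cohomology of the
symmetric reciprocal plane, \emph{J. Algebraic Combin.}, \textbf{43} (2016),
129--138.

\bibitem{PXY}
N.~Proudfoot, Y.~Xu, and B.~Young, The $Z$-polynomial of a matroid,
\emph{Electron. J. Combin.}, \textbf{25} (2018), \#P1.26.

\bibitem{Speyer}
D.~E. Speyer, $L$-log-concavity and a proof of the conjecture of Lam, Postnikov
and Pylyavskyy, arXiv:2601.05007, 2026.

\bibitem{Stanley}
R.~P. Stanley, Log-concave and unimodal sequences in algebra, combinatorics, and
geometry, \emph{Ann. New York Acad. Sci.}, \textbf{576} (1989), 500--535.

\bibitem{XZ}
M.~H.~Y. Xie and P.~B. Zhang, Equivariant Kazhdan--Lusztig polynomials of
thagomizer matroids, \emph{Proc. Amer. Math. Soc.}, \textbf{147} (2019),
4687--4695.

\bibitem{XZZ}
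M.~H.~Y. Xie, P.~B. Zhang, and M.~X.~X. Zhong, Equivariant Kazhdan--Lusztig
polynomials of thagomizer matroids with a hyperoctahedral group action,
arXiv:2602.10646, 2026.

\end{thebibliography}

\end{document}
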